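\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}{Definition}

\newcommand{\rr}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}

\title{Medians, disks, and Hamiltonian cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sober\'on and Tang proved that an odd set of points in the plane has a Hamiltonian cycle, and an even set a Hamiltonian path, whose edges are diameters of disks with a common point.  We give a short proof of their theorem.  It rests on the fact that an acute angle at the origin lies in one of the four open coordinate half-planes.  The proof needs no general position assumption, continuity argument, or case analysis.
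\end{abstract}

\maketitle

\section{Introduction}

Tverberg's theorem \cite{Tve66} says that \textit{any $(r-1)(d+1)+1$ points of $\rr^d$ can be split into $r$ groups so that some point lies in the convex hull of every group}.  Its many variations are surveyed in \cite{BS18}.  In the one considered here, the groups are the edges of a graph and convex hulls are replaced by balls.  Write $D(x,y)$ for the closed ball that has the segment $xy$ as a diameter.

\begin{definition}[\cite{ST21}]
A graph on a finite set $S\subset\rr^d$ is a \emph{Tverberg graph} for $S$ if some point belongs to $D(x,y)$ for all of its edges $xy$.
\end{definition}

The first results of this kind concerned perfect matchings in the plane, and are due to Huemer, P\'erez-Lantero, Seara, and Silveira \cite{HPSS19} and to Bereg et al.\ \cite{Ber23}.  Sober\'on and Tang then found Tverberg graphs that are connected.  The purpose of this note is to give a simpler proof of their main theorem, which consists of the next two statements.

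\begin{theorem}[Sober\'on and Tang \cite{ST21}]\label{thm:odd}
For every set $S$ of $2n+1$ points in the plane, $n\ge 1$, some Hamiltonian cycle on $S$ is a Tverberg graph.
\end{theorem}

As they observed, the statement for even sets follows at once.

\begin{corollary}[\cite{ST21}]\label{cor:even}
For every set $S$ of $2n$ points in the plane, $n \ge 1$, some Hamiltonian path on $S$ is a Tverberg graph.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:odd} to $S$ together with any new point, and delete that point from the cycle.
\end{proof}

The proof in \cite{ST21} sorts the points by angle around a center and joins each point to the one $n$ places later.  The difficulty is to find a good center, which is done by a two-stage optimization using Helly's theorem.

The simplest earlier proof that we know is by Pirahmad, Polyanskii, and Vasilevskii \cite{PPV24}, and it gives cycles for even sets too.  They pass to general position by a compactness argument, and show by continuity that every point lies on a halving line.  For odd sets, they then use a farthest pair of points and a small rotation to obtain two perpendicular halving lines, each containing exactly one point of $S$, with these two points distinct.  Finally, they count the points in the four quadrants and join two alternating paths at the two special points.

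We take one ingredient from each proof.  The center is the intersection of two perpendicular halving lines, as in \cite{PPV24}.  Such lines had also been used to bound the angles of a tour \cite{DPT12,Bin21}.  The cycle is the one of \cite{ST21}, where it is traced to an idea of Birch \cite{Bir59}.  It also appears in a heuristic for longest tours by Fekete, Meijer, Rohe, and Tietze \cite{FMRT02}.  The count of points on an arc, and the device of giving the center a direction when it belongs to $S$, come from \cite{ST21} as well.

What we add is the observation that \emph{this center works for this cycle}.  Each of the two angles spanned by an edge holds more than half of the points.  An acute angle lies on one side of a halving line, so it cannot hold that many.  This makes the optimization of \cite{ST21} unnecessary.  It also removes the limiting argument, the continuity lemma, the farthest pair, and the quadrant counts of \cite{PPV24}, since it no longer matters which points lie on the two lines.

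Section \ref{sec:notation} fixes notation, and Section \ref{sec:odd} contains the whole proof of Theorem \ref{thm:odd}.  Section \ref{sec:remarks}, which is not needed for that proof, applies the same idea to cycles on even sets.

\section{Notation and polar angles}\label{sec:notation}

The set $S$ is arbitrary.  In particular, it may contain collinear points.  Given Cartesian coordinates with origin $o$, Thales' theorem says that
\begin{equation}\label{eq:thales}
o\notin D(x,y) \iff x,y\neq o \ \text{ and }\ \angle xoy<\pi/2 .
\end{equation}

We regard polar angles as points of the circle $\rr/2\pi\mathbb{Z}$.  Unless stated otherwise, \emph{the origin has polar angle $0$}.  An arc of this circle \emph{holds} a point of $S$ if it contains the polar angle of that point.  The \emph{right, upper, left,} and \emph{lower semicircles} are the open arcs of length $\pi$ centered at $0$, $\pi/2$, $\pi$, and $3\pi/2$.  Each one holds the points of $S$ in the corresponding open half-plane, and the right one also holds $o$ if $o\in S$.

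\section{Odd sets in the plane}\label{sec:odd}

Let $|S|=2n+1$.  We first choose the axes and then construct the cycle.

\begin{claim}\label{claim:axes}
There are coordinates in which each of the four semicircles holds at most $n$ points of $S$.
\end{claim}

\begin{proof}
Sort the other $2n$ points by angle as seen from a vertex $a$ of $\conv S$, and let $b$ be the $n$-th.  The line $ab$ has at most $n-1$ points strictly on one side and at most $n$ strictly on the other.  Make it the vertical axis, with the first side on the right.  Draw the horizontal axis through a point of $S$ of median height.  Each of the four open half-planes now contains at most $n$ points, and the right one contains at most $n-1$, which leaves room for the origin.
\end{proof}

Label the points $x_1,\dots,x_{2n+1}$ by increasing polar angle, breaking ties arbitrarily.  Join $x_i$ to $x_{i+n}$ for every $i$, with indices modulo $2n+1$.  Since $n$ and $2n+1$ are coprime, these edges form a Hamiltonian cycle.  The next claim therefore completes the proof of Theorem \ref{thm:odd}.

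\begin{claim}\label{claim:cycle}
The origin lies in $D(x_i,x_{i+n})$ for every $i$.
\end{claim}

\begin{proof}
The polar angles of $x_i$ and $x_{i+n}$ cut the circle into two closed arcs.  One holds $x_i,\dots,x_{i+n}$ and the other holds $x_{i+n},\dots,x_{i+2n+1}$, so each holds at least $n+1$ points.  (If the two angles coincide, the arcs have lengths $0$ and $2\pi$.)

Suppose that $o\notin D(x_i,x_{i+n})$.  By \eqref{eq:thales}, one of the arcs is shorter than $\pi/2$.  Its midpoint is within $\pi/4$ of the center of one of the four semicircles, so the whole arc lies in that semicircle.  This contradicts Claim \ref{claim:axes}.
\end{proof}

\section{Even sets and remarks}\label{sec:remarks}

The same count gives the strengthening of Corollary \ref{cor:even} found in \cite{PPV24}.  The pattern of edges below is the one used for even sets in \cite{FMRT02}.

\begin{theorem}[Pirahmad, Polyanskii, and Vasilevskii \cite{PPV24}]
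For every set $S$ of $2n$ points in the plane, $n\ge 2$, some Hamiltonian cycle on $S$ is a Tverberg graph.
\end{theorem}

\begin{proof}
Choose the vertical axis as in Claim \ref{claim:axes}.  This time it has at most $n-1$ points strictly on each side.  Split $S$ by height into an upper half $U$ and a lower half $V$, of $n$ points each, and let the horizontal axis weakly separate them.  Take polar angles in $[0,\pi]$ for $U$ and in $[\pi,2\pi]$ for $V$.  If $o\in S$, give it the angle $\pi/2$ or $3\pi/2$ accordingly.  Then the left and right semicircles hold at most $n-1$ points each.

List $U$ as $u_1,\dots,u_n$ and $V$ as $v_1,\dots,v_n$ by increasing angle, and let $|i-j|\le 1$.  The counterclockwise arc from $u_i$ to $v_j$ contains $\pi$ and holds at least $(n-i+1)+j\ge n$ points.  It cannot lie in the left semicircle, so its length is at least $\pi/2$.  The arc from $v_j$ back to $u_i$ contains $0$ and also holds at least $n$ points, so its length is at least $\pi/2$ as well.  Hence $o\in D(u_i,v_j)$ by \eqref{eq:thales}.  The paths $u_1v_2u_3\cdots$ and $v_1u_2v_3\cdots$, together with the edges $u_1v_1$ and $u_nv_n$, form the required cycle.
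\end{proof}

For odd sets, the common point can even be taken to be the coordinatewise median with respect to \emph{any} perpendicular axes.  Put the origin at this median, so that each of the four open half-planes contains at most $n$ points.  If $o\notin S$, the conclusion of Claim \ref{claim:axes} already holds.  If $o\in S$, turn the axes about $o$, if necessary, until one of them first contains a second point of $S$.  No point enters an open half-plane along the way.  One side of that axis now has at most $n-1$ points, and we call it the right side.  In both cases the proof of Claim \ref{claim:cycle} applies unchanged.

Our argument depends on the cyclic order of directions in the plane.  In higher dimensions there are Tverberg perfect matchings \cite{PPV24} and Tverberg spanning trees \cite{BP23}, but we do not know the answer to the following question from \cite{ST21}.

\begin{problem}
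For $d\ge 3$, does every finite set of at least three points in $\rr^d$ have a Hamiltonian cycle that is a Tverberg graph?
\end{problem}

\end{document}
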